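\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Pseudocyclic fusion schemes]
{Pseudocyclic and non-amorphic fusion schemes without evaluating Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng, Wu and Xiang found twelve infinite families of association schemes that are pseudocyclic, have only strongly regular nontrivial relations, and are not amorphic. We give a short proof of their result in which no Gauss sum is evaluated. Their two fusion theorems follow, under a weaker hypothesis, from the Frobenius automorphism and a telescoping sum. Strong regularity follows from one congruence and one sum of squares.
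\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the results of Feng, Wu and Xiang \cite{FWX}. Our references for association schemes and strongly regular graphs are \cite{BI} and \cite{BH}, and every scheme below is symmetric. A scheme is {\it pseudocyclic} when its nontrivial primitive idempotents all have the same rank, and {\it primitive} when its nontrivial relations are connected graphs. An eigenvalue of a regular graph is {\it restricted} when it has an eigenvector orthogonal to the all-one vector. A regular graph that is neither complete nor edgeless is strongly regular exactly when it has two distinct restricted eigenvalues \cite[Theorem 9.1.2]{BH}.

Throughout, $q=p^f$ is a power of a prime $p$, $\gamma$ generates $\F_q^*$, and $N>1$ is an odd divisor of $q-1$. Put $\xi_t=e^{2\pi i/t}$ and $\psi(x)=\xi_p^{\Tr(x)}$, where $\Tr:\F_q\to\F_p$ is the trace, and write $\psi(D)=\sum_{x\in D}\psi(x)$. If $D=-D\subseteq\F_q^*$, the Cayley graph $\Cay(\F_q,D)$ joins two field elements when their difference lies in $D$. The vectors $\psi_x=(\psi(xy))_{y\in\F_q}$, $x\in\F_q$, are an orthogonal basis of eigenvectors of this graph, and $\psi_x$ has eigenvalue $\psi(xD)$. The restricted eigenvalues are those with $x\ne0$.

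The classes $C_a=\gamma^a\langle\gamma^N\rangle$, $a\in\Z/N\Z$, satisfy $C_a=-C_a$ because $N$ is odd. Their Cayley graphs are the nontrivial relations of the {\it cyclotomic scheme} of class $N$, and the numbers $\eta_a=\psi(C_a)$ are the {\it Gauss periods}. The map $x\mapsto x^p$ preserves the trace and carries $C_a$ onto $C_{pa}$, so
\begin{equation}\label{frob}
\eta_{pa}=\eta_a .
\end{equation}

A scheme obtained from another by merging nontrivial relations is a {\it fusion scheme} of it, and a scheme is {\it amorphic} when every such merging produces a scheme. According to a conjecture of A. V. Ivanov \cite{IP}, a scheme should be amorphic as soon as its nontrivial relations are all strongly regular. Van Dam \cite{vD1,vD2} disproved this. Ikuta and Munemasa \cite{IM} then verified by computer three pseudocyclic counterexamples that are fusions of cyclotomic schemes. Feng, Wu and Xiang proved two general fusion theorems \cite[Theorems 3.1 and 3.9]{FWX}. Combining them with the strongly regular graphs of Feng and Xiang \cite{FX}, they obtained twelve infinite families of counterexamples, which include those three.

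The proofs in \cite{FWX,FX} start from the evaluation of index 2 Gauss sums by Langevin \cite{Lan} and Mbodj \cite{Mbo}, and compute every eigenvalue, separately for $N=p_1^mp_2$ and for $N=p_1^m$. The same method handles $N=p_1^mp_2^n$ \cite{FMX}. Momihara \cite{Mom} avoided these evaluations and found further families of graphs. He determined certain quotients of Gauss sums over two different fields, using Stickelberger's theorem and the Davenport--Hasse lifting formula, and thereby lifted the graphs with $m=1$ listed by Schmidt and White \cite{SW}.

Our aim is to show that the results of \cite{FWX} need much less. Both fusion theorems follow from (\ref{frob}) alone (Theorem~\ref{fusion} and Corollary~\ref{index2}); we have not seen this argument in the literature. Once the fusion scheme is available, a single count proves strong regularity for all twelve families and all $m$, with no initial examples taken as known (Theorem~\ref{srg} and Examples~\ref{exA} and~\ref{exB}). The idea of that count, to combine a divisibility property with Parseval's identity, is the one used for a single cyclotomic class in \cite{SW}. The divisibility comes from a classical fact about Gauss sums, which is proved in the next section and is not used in Theorem~\ref{fusion} or Corollary~\ref{index2}.

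\section{Gauss sums}

For a character $\chi$ of $\F_q^*$, let $g(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)$, an element of the ring $\mathcal O=\Z[\xi_p,\xi_{q-1}]$. The trivial character $\chi_0$ has $g(\chi_0)=-1$, and orthogonality of characters gives
\begin{equation}\label{inv}
N\eta_a=\sum_{\chi^N=\chi_0}g(\chi)\bar\chi(\gamma^a).
\end{equation}
We use three elementary properties \cite[Section 6.1]{Was}. First, $g(\chi^p)=g(\chi)$. Second, $g(\chi)g(\bar\chi)=\pm q$ for $\chi\ne\chi_0$. Third, if $\chi$, $\chi'$ and $\chi\chi'$ are nontrivial, then $g(\chi)g(\chi')/g(\chi\chi')$ is a Jacobi sum and so lies in $\mathcal O$.

Write $\{x\}$ for the fractional part of $x$. We include the standard proof of the following theorem (cf.\ \cite[Section 6.2]{Was}) to keep the note self-contained.

\begin{thm}[Stickelberger]\label{stick}
Let $\chi$ have order $M>1$, and let $s\ge 0$ be an integer such that $\sum_{i=0}^{f-1}\{tp^i/M\}\ge s$ for every $t$ prime to $M$. Then $p^s$ divides $g(\chi)$ in $\mathcal O$.
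\end{thm}

\begin{proof}
Let $\mathfrak p$ be any prime of $\mathcal O$ above $p$. Its valuation $v$ has $v(\xi_p-1)=1$ and $v(p)=p-1$. Identify $\F_q$ with $\mathcal O/\mathfrak p$, and let $\omega$ be the character of order $q-1$ for which $\omega(x)$ reduces to $x$. For $0<a<q-1$, put $w(a)=v(g(\omega^{-a}))$, and let $\sigma(a)$ be the sum of the base $p$ digits of $a$.

We have $\psi(x)\equiv1+(\xi_p-1)\Tr(x)\pmod{\mathfrak p^2}$. Since $\sum_{x\ne0}\omega^{-1}(x)=0$, while $\sum_{x\neq0}x^{-1}\Tr(x)=-1$ in $\F_q$, it follows that $w(1)=1$. The first property gives $w(p^i)=1$ for $0\le i<f$. The third gives $w(a+b)\le w(a)+w(b)$ when $a+b<q-1$. Hence $w(a)\le\sigma(a)$ for all $a$. By the second property,
\[
w(a)+w(q-1-a)=f(p-1)=\sigma(a)+\sigma(q-1-a),
\]
so $w(a)=\sigma(a)$. Multiplication by $p$ modulo $q-1$ rotates the digits, whence $\sigma(a)=(p-1)\sum_{i=0}^{f-1}\{ap^i/(q-1)\}$. Finally, $\chi=\omega^{-t(q-1)/M}$ for some $t$ prime to $M$, so $v(g(\chi))\ge(p-1)s=v(p^s)$.
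\end{proof}

\section{Pseudocyclic fusions of cyclotomic schemes}

Write $N=p_1^mr$, where $p_1$ is a prime, $m\ge1$ and $p_1\nmid r$. Set
\[
n=p_1^{m-1},\qquad d=p_1r,\qquad\text{so that } N=nd .
\]
Following \cite{FWX}, for $j,k\in\Z/d\Z$ define
\[
D_k=\bigcup_{i=0}^{n-1}C_{nk+ri},\qquad
\Delta_j=\bigcup_{i=0}^{n-1}C_{nj-ri}.
\]
Since $r$ is prime to $n$, each of these two families partitions $\F_q^*$ into $d$ sets of size $(q-1)/d$. Let $R'_0$ be the identity relation on $\F_q$, let $R'_k$ be the adjacency relation of $\Cay(\F_q,D_{k-1})$ for $1\le k\le d$, and put $\theta_j=\psi(D_j)$.

\subsection{The general case with $N=p_1^mr$}

Here we make no assumption on the index of $\langle p\rangle$ in $(\Z/N\Z)^*$, and $f$ may be any multiple of $\ord_N(p)$.

\begin{thm}\label{fusion}
Suppose that every integer $u\equiv1\pmod d$ is congruent modulo $N$ to a power of $p$. Then
\begin{equation}\label{eig}
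\psi(xD_k)=\theta_{j+k}\qquad\text{for all } x\in\Delta_j ,
\end{equation}
and $(\F_q,\{R'_k\}_{0\le k\le d})$ is a pseudocyclic association scheme.
\end{thm}

\begin{proof}
Put $S(a)=\psi(\gamma^aD_0)=\eta_a+\eta_{a+r}+\cdots+\eta_{a+(n-1)r}$. Then
\[
S(a+r)-S(a)=\eta_{a+nr}-\eta_a .
\]
Suppose that $n\nmid a$. Then $\gcd(ad,N)=d\gcd(a,n)$ divides $dn/p_1=nr$, so $adt\equiv nr\pmod N$ for some integer $t$. This says that $a+nr\equiv(1+dt)a\pmod N$. As $1+dt$ is a power of $p$ modulo $N$, (\ref{frob}) gives $S(a+r)=S(a)$.

Applying this to $a=nj-ri$ for $1\le i\le n-1$, we get
\[
\theta_j=S(nj)=S(nj-r)=\cdots=S(nj-(n-1)r)
\]
for every $j$. If $x\in C_{nj-ri}$ with $0\le i\le n-1$, then $\psi(xD_k)=S(n(j+k)-ri)=\theta_{j+k}$. This is (\ref{eig}).

We finish with the usual argument behind the Bannai--Muzychuk criterion \cite{Ban}. Consider the $d+1$ orthogonal projections onto the span of $\psi_0$ and onto the spans of $\{\psi_x\mid x\in\Delta_j\}$, $j\in\Z/d\Z$. They are the primitive idempotents of an algebra of dimension $d+1$. By (\ref{eig}), this algebra contains the adjacency matrices of $R'_0,\ldots,R'_d$. These matrices are linearly independent, so they span it, and the relations form an association scheme. Its nontrivial multiplicities are $|\Delta_j|=(q-1)/d$.
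\end{proof}

\subsection{The index 2 cases with $N=p_1^mp_2$ and $N=p_1^m$}

From now on $f=\ord_N(p)=\phi(N)/2$, and we are in one of the two situations of \cite{FWX}:
\begin{enumerate}
\item[(A)] $r=p_2$ is a prime, $p_1p_2\equiv3\pmod4$, and $p$ is a primitive root modulo $p_1^m$ and modulo $p_2$;
\item[(B)] $r=1$, $p_1\equiv3\pmod4$ and $p_1>3$.
\end{enumerate}

\begin{cor}[{\cite[Theorems 3.1 and 3.9]{FWX}}]\label{index2}
In cases {\rm (A)} and {\rm (B)}, $(\F_q,\{R'_k\}_{0\le k\le d})$ is a pseudocyclic association scheme.
\end{cor}

\begin{proof}
The residues $u\equiv1\pmod d$ form a subgroup of $(\Z/N\Z)^*$ of odd order $n$. It therefore lies in the index 2 subgroup $\langle p\rangle$, and Theorem~\ref{fusion} applies.
\end{proof}

We turn to strong regularity. The last proof shows that $\langle p\rangle$ is the full preimage of a subgroup $H$ of $(\Z/d\Z)^*$ of index 2 and order $f/n$. In both cases the Jacobi symbol $(\frac pd)$ equals $1$, so $H$ is the kernel of $(\frac{\cdot}{d})$. In particular $-1\notin H$, since $d\equiv3\pmod4$. Define
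\begin{equation}\label{defh}
h=-\frac1d\sum_{b=1}^{d-1}\Big(\frac bd\Big)b,\qquad h_0=\frac{f-h}{2}.
\end{equation}
By Dirichlet's class number formula, $h$ is the class number of $\Q(\sqrt{-d})$, as in \cite{FWX}. The proofs below use only (\ref{defh}).

\begin{lemma}\label{div}
The number $h_0$ is a positive integer, and each $\theta_j$ is an integer with $d\theta_j\equiv-1\pmod{p^{h_0}}$.
\end{lemma}

\begin{proof}
Represent the units modulo $d$ by integers $b$ with $0<b<d$. The fractions $b/d$ add up to $\phi(d)/2=f/n$, so by (\ref{defh}) their sum over a coset $tH$ is $\frac12\big(f/n-(\frac td)h\big)$. Hence, for $t$ prime to $N$,
\begin{equation}\label{digits}
\sum_{i=0}^{f-1}\Big\{\frac{tp^i}{N}\Big\}
=\sum_{b\in tH}\sum_{l=0}^{n-1}\frac{b+dl}{N}
=\sum_{b\in tH}\Big(\frac bd+\frac{n-1}2\Big)
=\frac{f-(\frac td)h}{2}.
\end{equation}
This equals $h_0$ or $f-h_0$, and the smaller value is $h_0$ because the class number $h$ is positive. (Positivity is also immediate from the hypothesis of Theorem~\ref{srg}, the only place where the lemma is used.)

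In both cases $p\not\equiv1$ modulo each prime factor of $N$, so $\gcd(N,p-1)=1$. Thus $N$ divides $1+p+\cdots+p^{f-1}$, and (\ref{digits}) with $t=1$ shows that $h_0$ is a positive integer. Also $\F_p^*\subseteq C_0$, so $D_j$ is a union of cosets $x\F_p^*$. On each coset $\psi$ sums to $p-1$ or $-1$, so $\theta_j\in\Z$.

By (\ref{inv}),
\[
n(d\theta_j+1)=\sum_{\chi^N=\chi_0,\ \chi\ne\chi_0}g(\chi)\,\bar\chi(\gamma^{nj})\sum_{i=0}^{n-1}\bar\chi(\gamma^r)^i .
\]
The inner sum is zero unless $\chi^r$ has order $1$ or $p_1^m$. So the order $M$ of a contributing character is $N$ or, in case (A), one of $p_1^m$ and $p_2$. If $M=N$, then $p^{h_0}\mid g(\chi)$ by (\ref{digits}) and Theorem~\ref{stick}. Otherwise $-1$ is a power of $p$ modulo $M$. Then the terms of $\sum_{i=0}^{f-1}\{tp^i/M\}$ pair off as $\{x\}+\{-x\}=1$, the sum is $f/2\ge h_0$, and again $p^{h_0}\mid g(\chi)$. Since $p\nmid n$, the congruence follows.
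\end{proof}

The vanishing of the inner sum is also the first step in \cite{FX}, and a computation like (\ref{digits}) appears in \cite{Mom}. The hypotheses of the next theorem are the conditions for strong regularity found in \cite[Corollaries 4.2 and 5.2]{FX}, stated without Gauss sums. Their necessity, also shown there, plays no part in the construction and is not reproved here.

\begin{thm}\label{srg}
Suppose that $d+1=4p^h$, and in case {\rm (A)} also that $|p_1-p_2|=2$. Then $p^{h_0}\equiv2\eps\pmod d$ for some $\eps\in\{1,-1\}$, and each of $R'_1,\ldots,R'_d$ is strongly regular with restricted eigenvalues
\[
\frac{\eps p^{h_0}(1\pm d)-2}{2d}.
\]
The scheme $(\F_q,\{R'_k\}_{0\le k\le d})$ is not amorphic, and it is primitive unless $q=d+1$.
\end{thm}

\begin{proof}
Modulo $d$ we have $p^{2h_0}\equiv p^{-h}\equiv4$. In case (B), $d$ is prime, so $p^{h_0}\equiv\pm2$. In case (A), the integer $w=(p_1+p_2)/2$ satisfies $w^2=d+1$. So $h$ is even, $w=2p^{h/2}$, and the four square roots of $1$ modulo $d$ are $\pm1$ and $\pm w$. The square root $p^{f/2}$ is not $1$, because $p$ has order $f/n$ with $n$ odd, and it is not $-1$, because $-1\notin H$. Hence $p^{f/2}\equiv\pm2p^{h/2}$, and again $p^{h_0}\equiv\pm2$. This defines $\eps$.

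Let $\kappa=(q-1)/d$. We have $\sum_j\theta_j=\psi(\F_q^*)=-1$. By (\ref{eig}), Parseval's identity $\sum_{x\in\F_q}\psi(xD_0)^2=q\kappa$ reads $\kappa^2+\kappa\sum_j\theta_j^2=q\kappa$, so $\sum_j\theta_j^2=q-\kappa$. By Lemma~\ref{div} the numbers $y_j=(d\theta_j+1)/p^{h_0}$ are integers, and the two identities become
\[
\sum_jy_j=0,\qquad \sum_jy_j^2=\frac{d(d-1)q}{p^{2h_0}}=d(d-1)p^h=\frac{d^3-d}{4}.
\]
Put $z_j=2\eps y_j-1$. This integer is odd, and $z_j\equiv p^{h_0}y_j-1\equiv0\pmod d$, so $z_j^2\ge d^2$. On the other hand, there are $d$ indices $j$, and
\[
\sum_jz_j^2=4\sum_jy_j^2+d=d^3 .
\]
Therefore $z_j=\pm d$ for every $j$. Since $\sum_jz_j=-d$, the set $X=\{j\mid z_j=d\}$ has $(d-1)/2$ elements. Thus the $\theta_j$ take exactly the two stated values, and by (\ref{eig}) each nontrivial relation is strongly regular.

As $d\ge7$, we can choose a nonzero difference $l$ of two elements of $X$. For some $j$, both $j$ and $j+l$ lie in $X$. For some $j$ neither does, since $2|X|<d$. For some $j$ exactly one does, since otherwise $X$ would be a union of cosets of $\langle l\rangle$, contrary to $\gcd(|X|,d)=1$. So the restricted eigenvalues $\theta_j+\theta_{j+l}$ of $\Cay(\F_q,D_0\cup D_l)$ take three values. This graph and its complement therefore do not form a two-class scheme, and our scheme is not amorphic.

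Finally, $q=p^{2h_0}(d+1)/4$. If $q\ne d+1$, then $p^{h_0}>2$, and $|d\theta_j+1|\le p^{h_0}(d+1)/2<q$. So no $\theta_j$ equals the valency $\kappa$, and every nontrivial relation is connected.
\end{proof}

It remains to check the hypotheses for the twelve families. Let $e=\ord_{p_1}(p)$ and write $p^e\equiv1+cp_1\pmod{p_1^2}$. If $p_1\nmid c$, the binomial theorem gives $\ord_{p_1^m}(p)=ep_1^{m-1}$ for every $m\ge1$. The tables record $c$ and $h$. The latter can be computed from (\ref{defh}) or read from the class number tables in \cite{Coh}.

\begin{example}[{\cite[Examples 3.3--3.8]{FWX}}]\label{exA}
Take $N=p_1^mp_2$ with $m\ge1$ and $q=p^f$, as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
p&p_1&p_2&d&h&c&f\\ \hline
2&3&5&15&2&1&4\cdot3^{m-1}\\
2&5&3&15&2&3&4\cdot5^{m-1}\\
3&5&7&35&2&1&12\cdot5^{m-1}\\
3&7&5&35&2&6&12\cdot7^{m-1}\\
3&17&19&323&4&10&144\cdot17^{m-1}\\
3&19&17&323&4&18&144\cdot19^{m-1}
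\end{array}
\]
In each row $p$ is a primitive root modulo $p_1$ and $p_2$, $p_1\nmid c$, and $\gcd(\phi(p_1^m),p_2-1)=2$. So $\ord_N(p)=\phi(N)/2=f$ and we are in case (A). Moreover $d+1=4p^h$ and $|p_1-p_2|=2$. (The fourth row corrects a misprinted exponent in Example 3.6 of the arXiv version of \cite{FWX}, whose numbering we follow.)
\end{example}

\begin{example}[{\cite[Examples 3.11--3.16]{FWX}}]\label{exB}
Take $N=p_1^m$ with $m\ge1$ and $q=p^f$, as follows.
\[
\begin{array}{c|c|c|c|c}
p&d=p_1&h&c&f\\ \hline
2&7&1&1&3\cdot7^{m-1}\\
3&107&3&49&53\cdot107^{m-1}\\
5&19&1&6&9\cdot19^{m-1}\\
5&499&3&339&249\cdot499^{m-1}\\
17&67&1&23&33\cdot67^{m-1}\\
41&163&1&14&81\cdot163^{m-1}
\end{array}
\]
In each row $e=(p_1-1)/2$ and $p_1\nmid c$. So $\ord_N(p)=\phi(N)/2=f$ and we are in case (B). Again $d+1=4p^h$.
\end{example}

By Corollary~\ref{index2} and Theorem~\ref{srg}, each of the twelve rows gives, for every $m\ge1$, a pseudocyclic and non-amorphic scheme with $d$ classes whose nontrivial relations are all strongly regular. Apart from $q=8$ and $q=16$, these schemes are primitive. The three rows with $p=2$ give, for $m=2$, the three examples of Ikuta and Munemasa \cite{IM}.

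\end{document}
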